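# A short proof of the Shen–Zhu formulas for the regularity of powers of an almost complete intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Zhu computed, under numerical hypotheses, the Castelnuovo–Mumford regularity of the powers of an equigenerated almost complete intersection. We obtain all their formulas from one chain of ideals whose successive quotients are read off from Rees's theorem on regular sequences. The proof uses no theory of $d$-sequences. It also removes the numerical hypotheses, so one formula holds in every case.

## 1. Known results and statement

Let $R$ be a standard graded polynomial ring over a field $\kappa$. Regularity is always taken over $R$, and $\operatorname{reg}0=-\infty$.

**Setting.** Let $\delta\ge1$ and $c\ge0$. Let $u_1,\dots,u_c$ be a regular sequence of forms of positive degrees at most $\delta$, and put $J=(u_1,\dots,u_c)$. Let $u\notin J$ be a form of degree $\delta$ such that $J:u^2=J:u$. Put $U=J+(u)$ and $K=J:u$, and write

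$$
r=\operatorname{reg}R/U,\qquad B=\operatorname{reg}R/K,\qquad s=\operatorname{reg}R/J=\sum_{j=1}^c(\deg u_j-1).
$$

Since $u_1,\dots,u_c$ is regular, the equality $J:u^2=J:u$ is the only nontrivial colon condition for $u_1,\dots,u_c,u$ to be a $d$-sequence in the sense of Huneke [4].

### Previous work

Jayanthan, Kumar and Sarkar [5, Corollary 2.11], using Raghavan's filtration for quadratic sequences [7], proved

$$
\operatorname{reg}R/U^t\le\max\{r,s-1\}+(t-1)\delta\qquad(t\ge1).\tag{1}
$$

Shen and Zhu [8] found exact formulas when all $n=c+1$ generators have the same degree $\delta\ge2$, so that $s=n\delta-n-\delta+1$. Write

$$
Q_{i,t}=R/\bigl((u_1,\dots,u_i)+U^t\bigr).
$$

For $t\ge2$ and $0\le i\le c$, they proved the following.

- **[8, Theorem 3.1].** If $r\le s-1$, then $\operatorname{reg}Q_{i,t}=s-1+(t-1)\delta$.
- **[8, Theorem 3.5].** If $B\ge\max\{r-\delta+1,\ s-2\delta+1\}$, then $\operatorname{reg}Q_{i,t}=B+t\delta-1$.
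- **[8, Corollary 3.7].** If $r\ne s$, then $\operatorname{reg}R/U^t=B+t\delta-1$. This equals $r+(t-1)\delta$ if $r\ge s+1$ or $r=s-1$.

Each of these hypotheses forces $u\notin J$, so our setting loses nothing. Their main result [8, Corollary 3.8] applies these formulas to equigenerated almost complete intersections over an infinite field. It covers $r\le s-1$ and $r\ge s+1$, but not $r=s$.

Each of the two theorems is proved in [8] by induction on $t$, with a nested descending induction on $i$ and a separate induction for $t=2$. Both proofs rest on Huneke's identity $(u_1)\cap U^t=u_1U^{t-1}$ for $d$-sequences [4, Theorem 2.1]. I know of no other proof of these formulas.

### What is new

**Theorem 1.** *In the setting above, $B+\delta=\max\{r+1,s\}$. For all $t\ge2$ and $0\le i\le c$,*

$$
\operatorname{reg}\frac{R}{(u_1,\dots,u_i)+U^t}=B+t\delta-1=\max\{r,s-1\}+(t-1)\delta .
$$

Theorem 1 contains the three statements listed above, and Corollary 2 below contains [8, Corollary 3.8].

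The main contribution is the proof. It treats each pair $(i,t)$ directly, and a single chain of ideals gives both the upper and the lower bound. It uses neither Huneke's identity nor the bound (1).

The statement is also stronger. It has no hypothesis on $r$ or $B$, and it allows $\deg u_j<\delta$. Thus, in our setting, (1) is an equality for every $t\ge2$.

## 2. Proof of Theorem 1

We use three textbook facts.

**(F1)** [3, Corollary 20.19]. For an exact sequence $0\to M\to N\to P\to0$ of finitely generated graded $R$-modules,

$$
\begin{aligned}
\operatorname{reg}M&\le\max\{\operatorname{reg}N,\ \operatorname{reg}P+1\},\\
\operatorname{reg}N&\le\max\{\operatorname{reg}M,\ \operatorname{reg}P\},\\
\operatorname{reg}P&\le\max\{\operatorname{reg}M-1,\ \operatorname{reg}N\}.
\end{aligned}
$$

**(F2)** (Rees; see [2, Theorem 1.1.8]). If an ideal $J$ of a ring $A$ is generated by a regular sequence, then $J^j/J^{j+1}$ is a free $A/J$-module. The monomials of degree $j$ in the sequence form a basis.

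**(F3)** [3, Proposition 20.16]. The regularity of a nonzero finitely generated graded module $M$ is the largest $p$ such that $\operatorname{Ext}^q_R(M,R)_{-q-p}\ne0$ for some $q$.

Fact (F3) is needed only to go beyond the results of [8].

### Step 1. The identity $B+\delta=\max\{r+1,s\}$

Apply (F1) to

$$
0\to(R/K)(-\delta)\xrightarrow{\ u\ }R/J\to R/U\to0 .
$$

The first inequality gives $B+\delta\le\max\{r+1,s\}$. If $r<s$, the second gives $B+\delta\ge s$. If $r>s$, the third gives $B+\delta\ge r+1$.

It remains to show that $B+\delta\ge r+1$ when $r=s$. (In [8] this case is either excluded or the inequality is assumed.) By (F3) there is a nonzero element $\xi\in\operatorname{Ext}_R^q(R/U,R)_{-q-s}$ for some $q$. The Koszul complex shows that $\operatorname{Ext}_R^q(R/J,R)$ is zero for $q\ne c$ and is $(R/J)(c+s)$ for $q=c$. In the latter case, the image of $\xi$ in this module is a scalar killed by $u$, and so is zero because $u\notin J$. In either case, the long exact sequence lifts $\xi$ to a nonzero element of

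$$
\operatorname{Ext}_R^{q-1}\bigl((R/K)(-\delta),R\bigr)_{-(q-1)-(s+1)}.
$$

By (F3), $B+\delta\ge s+1=r+1$.

### Step 2. Three quotients

Fix $i$ and let $A=R/(u_1,\dots,u_i)$. For the rest of the proof, $J$ and $U$ denote their images in $A$. Thus $Q_{i,t}=A/U^t$, and we still have $\operatorname{reg}A/J=s$ and $\operatorname{reg}A/U=r$.

The ideal $J$ is now generated by the $A$-regular sequence $u_{i+1},\dots,u_c$. Let $W_j$ be the set of monomials of degree $j$ in this sequence. Each $w\in W_j$ is a form with $\deg w\le j\delta$. We take $J^0=A$ and $W_0=\{1\}$, also when the sequence is empty. For $j\ge0$ and $k\ge1$,

$$
J^j/J^{j+1}\cong\bigoplus_{w\in W_j}(A/J)(-\deg w),\tag{2}
$$

$$
J^j/J^jU\cong\bigoplus_{w\in W_j}(A/U)(-\deg w),\tag{3}
$$

$$
J^jU^k/J^{j+1}U^{k-1}\cong\bigoplus_{w\in W_j}(R/K)(-\deg w-k\delta).\tag{4}
$$

Indeed, (2) is (F2), and (3) is (2) tensored with $A/U$.

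Since $U^k=JU^{k-1}+(u^k)$, the left side of (4) is generated by the elements $wu^k$ with $w\in W_j$. Suppose that $\sum_w a_w\,wu^k\in J^{j+1}U^{k-1}$, where $a_w\in R$. This sum lies in $J^{j+1}$, so (F2) gives $a_wu^k\in J$ for every $w$. Repeated use of $J:u^2=J:u$ gives $a_w\in K$. Conversely, if $a\in K$, then

$$
a\,wu^k=(au)\,w\,u^{k-1}\in J^{j+1}U^{k-1}.
$$

This proves (4).

### Step 3. The chain

Fix $t\ge2$ and put $\rho=B+t\delta-1$. By Step 1, $\rho=\max\{r,s-1\}+(t-1)\delta$. Consider the following chain of ideals, which first descends and then ascends:

$$
A\supseteq J\supseteq\cdots\supseteq J^{t-1}\supseteq J^{t-1}U\subseteq J^{t-2}U^2\subseteq\cdots\subseteq U^t .
$$

By (2) and (3), the quotient at each descending step has regularity at most

$$
\max\{s+(t-2)\delta,\ r+(t-1)\delta\}\le\rho .
$$

By (4) with $j+k=t$, the quotient at each ascending step has regularity at most $B+t\delta=\rho+1$. The last of these quotients is

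$$
U^t/JU^{t-1}\cong(R/K)(-t\delta),
$$

which has regularity exactly $\rho+1$.

For neighbouring ideals $I'\subseteq I$ in the chain, apply (F1) to

$$
0\to I/I'\to A/I'\to A/I\to0 .
$$

Start from $A/A=0$ and move from left to right, using the second inequality at descending steps and the third at ascending steps. This gives $\operatorname{reg}A/I\le\rho$ for every ideal $I$ in the chain. In particular it holds for $U^t$, and for $JU^{t-1}$, which belongs to the chain because $t\ge2$.

At the last step, the first inequality reads

$$
\rho+1\le\max\{\operatorname{reg}A/JU^{t-1},\ \operatorname{reg}A/U^t+1\}.
$$

Since $\operatorname{reg}A/JU^{t-1}\le\rho$, this forces $\operatorname{reg}A/U^t\ge\rho$. Hence $\operatorname{reg}A/U^t=\rho$. ∎

## 3. Almost complete intersections

As in [8], a homogeneous ideal $U\subset R$ is an *almost complete intersection* if it is minimally generated by $\operatorname{ht}U+1$ elements and $U_{\mathfrak p}$ is a complete intersection for every minimal prime $\mathfrak p$ of $U$.

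**Corollary 2.** *Let $\kappa$ be infinite, and let $U$ be an almost complete intersection of height $n-1$ generated by forms of degree $\delta$. Then*

$$
\operatorname{reg}R/U^t=\max\{\operatorname{reg}R/U,\ n\delta-n-\delta\}+(t-1)\delta\qquad\text{for all }t\ge2.
$$

*In particular:*

*(a) If $\operatorname{reg}R/U\le n\delta-n-\delta$, then $\operatorname{reg}R/U^t=n\delta-n+\delta t-2\delta$ for all $t\ge2$.*

*(b) If $\operatorname{reg}R/U\ge n\delta-n-\delta$, then $\operatorname{reg}R/U^t=\operatorname{reg}R/U+\delta t-\delta$ for all $t\ge1$.*

*Proof.* Put $c=n-1$. It suffices to find generators $u_1,\dots,u_c,u$ of degree $\delta$ as in the setting, since then $s-1=n\delta-n-\delta$ and Theorem 1 applies. Shen and Zhu quote this step from [6, Proposition 4.10]. We include the standard argument for completeness.

Let $V=U_\delta$, a $\kappa$-vector space of dimension $c+1$. Let $\mathcal P$ be the finite set of primes of height $c$ containing $U$. For $\mathfrak p\in\mathcal P$, the space $U_{\mathfrak p}/\mathfrak pU_{\mathfrak p}$ has dimension $c$ over the residue field of $\mathfrak p$ and is spanned by the image of $V$.

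Given a regular sequence $u_1,\dots,u_j\in V$ with $0\le j<c$, choose $u_{j+1}\in V$ so that:

- it lies in no associated prime of $R/(u_1,\dots,u_j)$;
- for each $\mathfrak p\in\mathcal P$, its image in $U_{\mathfrak p}/\mathfrak pU_{\mathfrak p}$ is outside the span of the images of $u_1,\dots,u_j$.

The associated primes in the first condition have height $j<c$, so none contains $V$. The two conditions therefore exclude only finitely many proper subspaces of $V$, and the choice is possible because $\kappa$ is infinite.

We obtain a regular sequence $u_1,\dots,u_c$. By Nakayama's lemma, $J=(u_1,\dots,u_c)$ satisfies $J_{\mathfrak p}=U_{\mathfrak p}$ for all $\mathfrak p\in\mathcal P$. Complete the sequence to a basis of $V$ by an element $u$. Then $u\notin J$ and $U=J+(u)$.

Every associated prime $\mathfrak q$ of $R/J$ has height $c$. So either $u$ is a unit in $R_{\mathfrak q}$, or $\mathfrak q\in\mathcal P$ and $u\in J_{\mathfrak q}$. In both cases, $au^2\in J$ implies $au\in J_{\mathfrak q}$. As this holds for every such $\mathfrak q$, we get $J:u^2=J:u$. ∎

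## 4. Remarks

**The case $r=s$ occurs.** A small example is $J=(xy)$ and $u=x^2$, where $r=s=1$. It also occurs in [8, Sections 4.3 and 5.2], for binomial edge ideals of $T$-type trees and parity binomial edge ideals of balloon graphs of odd girth. There $B$ is computed separately in order to apply [8, Theorem 3.5]. By Theorem 1, knowing $r$ suffices.

**Sources of the ideas.** Studying an almost complete intersection by comparison with Rees's theorem goes back at least to Brodmann [1]. Products of the form $J^jU^k$ are familiar from Vaz Pinto's filtration of the Sally module [9]. The part of Step 1 with $r\ne s$ is the same observation as in [8]. The proof of Theorem 1 uses no result from these papers.

## References

1. M. Brodmann, *Rees rings and form rings of almost complete intersections*, Nagoya Math. J. **88** (1982), 1–16.
2. W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.
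3. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.
4. C. Huneke, *The theory of $d$-sequences and powers of ideals*, Adv. Math. **46** (1982), 249–279.
5. A. V. Jayanthan, A. Kumar and R. Sarkar, *Regularity of powers of quadratic sequences with applications to binomial ideals*, J. Algebra **564** (2020), 98–118; arXiv:1910.01817.
6. A. V. Jayanthan, A. Kumar and R. Sarkar, *Almost complete intersection binomial edge ideals and their Rees algebras*, J. Pure Appl. Algebra **225** (2021), 106628.
7. K. N. Raghavan, *Powers of ideals generated by quadratic sequences*, Trans. Amer. Math. Soc. **343** (1994), 727–747.
8. Y.-H. Shen and G. Zhu, *Regularity of powers of (parity) binomial edge ideals*, arXiv:2111.14175 (2021). Statement numbers refer to this version.
9. M. Vaz Pinto, *Hilbert functions and Sally modules*, J. Algebra **192** (1997), 504–523.
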